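\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Confining potentials for combinatorial Schr\"odinger operators:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which non-negative lower bounds, on the potential or on the
quadratic form, force a Schr\"odinger operator on a graph with given intrinsic edge
lengths to be essentially self-adjoint. The graph need not be complete, regular or
locally finite. For bounds given by the distance to the boundary we deduce a sharp
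integral test.
\end{abstract}

\section{Introduction}

This paper takes up a problem of Colin de Verdi\`ere, Torki-Hamza and Truc \cite{CTT}:
how large must the potential $W$ be, near the boundary of a metrically non complete
graph, to make $H=\Delta_{\omega,c}+W$ essentially self-adjoint? Their Theorem 4.2
concerns graphs of degree at most $N$, with edge lengths
\begin{equation}\label{ctt-p}
p_{x,y}=\min\{\omega_x,\omega_y\}/\sqrt{c_{x,y}} .
\end{equation}
It says that $W\geq N/(2D^2)-M$ is enough, where $D$ is the distance to the boundary
and $M$ is a constant, provided the graph is \emph{regular}. This means that, for small
$\varepsilon$, the bounded subsets of the vertex boundary of $\{D\geq\varepsilon\}$ are
finite.

Milatovic and Truc \cite{MT} replaced the bound on the degree by the use of an intrinsic
metric, for which the threshold reads $1/(2D^2)$. (Regularity is absent from the
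statement in their preprint, but the proof uses the finiteness of the sets
$\{\varepsilon\leq D\leq R\}$.) Schmidt \cite{Sch} allowed general intrinsic metrics,
graphs which are not locally finite, and lower bounds on the quadratic form. His results
are described in \cite{Mil} as the most general available. The threshold there is still
$1/(2D^2)$, and the bounded subsets of $\{D\geq\varepsilon\}$ are assumed to be finite.
For complete graphs see \cite{To}, \cite{HKMW}, \cite{GKS}. Sufficient conditions of
another kind, involving the measure of infinite paths, are given in \cite{KL} and
\cite{Gol}.

Here we find all the non-negative lower bounds which work. We fix an arbitrary graph,
edge lengths $p$, and a function $q\geq0$ on the vertices, which need not be a function
of $D$. To each ray $\gamma$ we attach an explicit series $S(\gamma)$, see
(\ref{series}); for $q=0$ it is the length of $\gamma$. Our main result, Theorem
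\ref{main}, is the following equivalence:
\begin{quote}
\emph{The bound $W\geq q-M$ implies essential self-adjointness, for all weights adapted
to $p$, if and only if $S(\gamma)=\infty$ for every ray $\gamma$.}
\end{quote}
Theorem \ref{form} solves the same problem when $H\geq q-M$ is only assumed in the sense
of forms, and the answer is different. Both theorems classify lower bounds: a particular
operator may be essentially self-adjoint for other reasons.

In Section \ref{cutoff} we construct cut-off functions. They solve a shortest path
problem instead of being built from $D$, and this is why no finiteness assumption is
needed. Section \ref{nonesa} contains the counterexamples which give necessity.

In Section \ref{esa} we prove the two criteria. As in \cite{CTT}, the starting point is
an Agmon-type estimate \cite{Ag}, used in the manner of Nenciu and Nenciu \cite{NN}.

Section \ref{radial} deals with the bounds $Nk(D)^2/(2D^2)$, where $0<k\leq1$ is non
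increasing. We show that they force essential self-adjointness if and only if
\begin{equation}\label{test}
I(k):=\int_0^1 t\,e^{2\Lambda(t)}\,dt=\infty,\qquad\mbox{where }
\Lambda(t)=\int_t^1\frac{k(s)}{s}\,ds .
\end{equation}
The counterexamples exist for every $N\geq2$ within the class of graphs of \cite{CTT}.
In particular regularity can be removed from the theorem of \cite{CTT}, the constant
$N/2$ is optimal for every $N$, and the threshold can be lowered to
\[
\frac{N}{2D^2}\Bigl(1-\frac{1}{\log(1/D)}-\frac{1}{\log(1/D)\log\log(1/D)}-\cdots\Bigr)
\]
with any finite number of terms. Condition (\ref{test}) is the integral form of the
sufficient condition $(\Sigma)$ found in \cite{NN} for smooth Euclidean domains, and the
iterated logarithms appear there too.

We now fix the notation. $G=(V,E)$ is a countable graph without loops or multiple edges,
and $x\sim y$ means $\{x,y\}\in E$. \emph{Weights} on $G$ are functions
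$\omega:V\to]0,\infty[$ and $c:E\to]0,\infty[$ such that, for all $x\in V$,
\begin{equation}\label{standing}
\sum_{y\sim x}c_{x,y}<\infty,\qquad \sum_{y\sim x}c_{x,y}^2/\omega_y^2<\infty .
\end{equation}
The space $l^2_\omega$ has the inner product
$\langle u,v\rangle=\sum_x\omega_x^2u(x)v(x)$. For $W:V\to\R$ we put
\[
H=\Delta_{\omega,c}+W,\qquad
(\Delta_{\omega,c}u)(x)=\frac1{\omega_x^2}\sum_{y\sim x}c_{x,y}\bigl(u(x)-u(y)\bigr).
\]
The domain of $H$ is the space $C_0(V)$ of finitely supported functions, and
inequalities between operators refer to their quadratic forms on $C_0(V)$. Condition
(\ref{standing}) only says that $H$ maps $C_0(V)$ into $l^2_\omega$; it is automatic if
$G$ is locally finite. It implies $\sum_{y\sim x}c_{x,y}|v(y)|<\infty$ for
$v\in l^2_\omega$, and $H^*$ is given by the same formula as $H$ on
$\{v\in l^2_\omega\mid Hv\in l^2_\omega\}$.

\begin{defi}
Let $p:E\to]0,\infty[$ be edge lengths. The weights are {\rm adapted} to $p$ if
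\[
\sum_{y\sim x}c_{x,y}\,p_{x,y}^2\leq\omega_x^2\qquad\mbox{for all }x\in V .
\]
\end{defi}
This is the usual condition defining intrinsic metrics \cite{HKMW}. If the degree is at
most $N$ and $p$ is given by (\ref{ctt-p}), the weights are adapted to $p/\sqrt N$.

A \emph{ray} is an infinite sequence $\gamma=(x_n)_{n\geq0}$ of distinct vertices with
$x_n\sim x_{n+1}$. Given $p$ and $q:V\to[0,\infty[$, we write $p_n=p_{x_n,x_{n+1}}$ and
$q_n=q(x_n)$. The length of $\gamma$ is $\sum p_n$.

\begin{defi}
Define $a_n\geq0$, $A_n$ and $\ell_n$ by
\[
\cosh^2a_n=(1+p_n^2q_n)(1+p_n^2q_{n+1}),\qquad A_n=\sum_{j<n}a_j,\qquad
\ell_n=p_n\sqrt{1+p_n^2q_n}\;e^{A_n}.
\]
The {\rm effective length} of the ray $\gamma$ is
\begin{equation}\label{series}
S(\gamma)=\sum_{n\geq0}\frac{\ell_n^2}{\ell_n+\tanh a_n}\ .
\end{equation}
\end{defi}
Deleting the first vertices of $\gamma$ multiplies the remaining $\ell_n$ by a constant,
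so it does not affect the convergence of the series.

\begin{defi}
The ray $\gamma$ is {\rm permeable} if there is a decreasing sequence of positive numbers
$(f_n)_{n\geq0}$ such that, for all $n$,
\begin{equation}\label{rec}
(f_n-f_{n+1})^2=2p_n^2\sqrt{(1+q_nf_n^2)(1+q_{n+1}f_{n+1}^2)} .
\end{equation}
\end{defi}

\section{Cut-off functions}\label{cutoff}

We will need the ground state identity, which is Lemma 4.4 of \cite{CTT} in the locally
finite case.

\begin{lemm}\label{gs}
Assume that $\sum_{y\sim x}c_{x,y}|v(y)|<\infty$ for all $x$, and that $Hv=0$. Then, for
$f\in C_0(V)$,
\[
\langle fv,H(fv)\rangle=\sum_{\{x,y\}\in E}c_{x,y}\,v(x)v(y)\bigl(f(x)-f(y)\bigr)^2 .
\]
\end{lemm}
\begin{demo}
Whether or not $Hv=0$, we have for bounded $f$
\begin{equation}\label{leibniz}
\omega_x^2\,H(fv)(x)=\omega_x^2f(x)\,Hv(x)
+\sum_{y\sim x}c_{x,y}\bigl(f(x)-f(y)\bigr)v(y).
\end{equation}
Multiply by $f(x)v(x)$ and sum over $x$. The double sum converges absolutely, so the two
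orientations of each edge can be grouped.
\end{demo}

\begin{defi}
A {\rm growth rule} is a family of continuous non decreasing maps
$T_{x,y}:[0,\infty[\to[0,\infty[$, indexed by the oriented edges, with $T_{x,y}(t)\geq t$.
For a finite path $\pi=(x_0,\dots,x_n)$ we put
\[
T(\pi)=T_{x_0,x_1}\circ\cdots\circ T_{x_{n-1},x_n}(0),
\]
with $T(\pi)=0$ if $n=0$. The rule is {\rm complete} if $T(x_0,\dots,x_n)\to\infty$ along
every ray.
\end{defi}
For $T_{x,y}(t)=t+p_{x,y}$, the number $T(\pi)$ is the length of $\pi$. For any rule,
extending a path at either end does not decrease $T(\pi)$, and erasing a loop does not
increase it.

\begin{lemm}\label{cut}
Let $T$ be a complete rule, and let $E'\subset E$ be such that $(V,E')$ is locally finite.
For any $o\in V$ and $R>0$ there is $f\in C_0(V)$ with $0\leq f\leq R$, $f(o)=R$ and
\[
f(x)\leq T_{x,y}\bigl(f(y)\bigr)\qquad\mbox{whenever }\{x,y\}\in E' .
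\]
\end{lemm}
\begin{demo}
All paths are taken in $(V,E')$. The simple paths $\pi$ starting at $o$ with $T(\pi)<R$
form a locally finite tree under extension. By completeness it has no infinite branch,
so it is finite by K\"onig's lemma. Let $K$ be the finite set of vertices visited by
these paths, and put
\[
f(x)=\min\bigl\{R,\ \inf\{T(\pi)\mid \pi\mbox{ goes from $x$ to }V\setminus K\}\bigr\},
\]
with $\inf\emptyset=\infty$. Then $f=0$ outside $K$. If a path from $o$ has $T(\pi)<R$,
erasing its loops shows that it ends in $K$; hence $f(o)=R$. The last inequality is clear
if $f(y)=R$. Otherwise, put $x$ in front of the paths from $y$ to $V\setminus K$ and use
the continuity of $T_{x,y}$.
\end{demo}

\section{Not essentially self-adjoint Schr\"odinger operators}\label{nonesa}

\subsection{Operators on a single ray}

We identify a ray $\gamma$ with the graph $\N$. Given conductances $c_n=c_{n,n+1}>0$, we
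use the vertex weights
\[
\omega_n^2=m_n:=c_{n-1}p_{n-1}^2+c_np_n^2 ,
\]
where the terms of index $-1$ are omitted. We say that $L=\Delta_{\omega,c}+U$ has
\emph{property} (P) if $L\geq q$ and there is a positive $v$ with
\[
\sum m_nv_n^2<\infty,\qquad (Lv)_0<0,\qquad (Lv)_n=0\quad(n\geq1).
\]

\begin{lemm}\label{ray1}
If $S(\gamma)<\infty$, there are conductances for which $\Delta_{\omega,c}+q$ has
property {\rm(P)}.
\end{lemm}
\begin{demo}
Put $\alpha_n=1+p_n^2q_n$, $\beta_n=1+p_n^2q_{n+1}$, $\theta_n=\tanh a_n$ and
$\tau_n=\theta_n+\ell_n$, so that $S(\gamma)=\sum\ell_n^2/\tau_n$. Define
\[
v_0=1,\qquad v_{n+1}=\alpha_n(1+\tau_n)v_n .
\]
For $L=\Delta_{\omega,c}+q$ we have $L\geq q$ and
\[
m_n(Lv)_n=c_{n-1}(\beta_{n-1}v_n-v_{n-1})-c_n\alpha_n\tau_nv_n .
\]
This is negative for $n=0$. In terms of $J_n=c_n\alpha_n\tau_nv_n^2$, the equation
$(Lv)_{n+1}=0$ reads
\[
\frac{J_{n+1}}{J_n}=\cosh^2a_n\,\frac{(1+\tau_n)(\tau_n+\theta_n^2)}{\tau_n}
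=e^{2a_n}+\cosh^2a_n\,\frac{\ell_n^2}{\tau_n},
\]
because $(1+\tau)(\tau+\theta^2)=\tau(1+\theta)^2+(\tau-\theta)^2$. We define the $c_n$
by this recursion and $J_0=1$. Then $J_n\leq e^{S(\gamma)}e^{2A_n}$. Since $v$ increases,
\[
\sum m_nv_n^2\leq2\sum c_np_n^2v_{n+1}^2
=2\sum J_n\,\alpha_np_n^2\,\frac{(1+\tau_n)^2}{\tau_n}
\leq2e^{S(\gamma)}\sum(1+\tau_n)^2\frac{\ell_n^2}{\tau_n}.
\]
The last sum is finite, because $S(\gamma)<\infty$ forces $\ell_n\to0$.
\end{demo}

\begin{lemm}\label{ray2}
If $\gamma$ is permeable, there are conductances and a potential $U$ for which
$\Delta_{\omega,c}+U$ has property {\rm(P)}.
\end{lemm}
\begin{demo}
Let $(f_n)$ be as in (\ref{rec}). Put
\[
v_n=(1+q_nf_n^2)^{-1/2}\leq1,\qquad \delta_n=f_n-f_{n+1},\qquad
r_n=\frac{f_n+f_{n+1}}{\delta_n}>1 .
\]
Then (\ref{rec}) reads $v_nv_{n+1}\delta_n^2=2p_n^2$. Define positive numbers $\mu_n$ by
\[
\mu_0=1,\qquad \mu_n(r_n+v_n^2)=\mu_{n-1}(r_{n-1}-v_n^2)\quad(n\geq1),
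\]
and take $c_n=\mu_n/p_n^2$. For $n\geq1$ we have
$m_nv_n^2=\mu_{n-1}r_{n-1}-\mu_nr_n$, so $\sum m_nv_n^2<\infty$.

Choose $U$ so that $L=\Delta_{\omega,c}+U$ satisfies $(L-q)(fv)=0$. Since $fv>0$, Lemma
\ref{gs} gives $L\geq q$. By (\ref{leibniz}),
\[
f_nm_n(Lv)_n=q_nm_nf_nv_n-c_n\delta_nv_{n+1}+c_{n-1}\delta_{n-1}v_{n-1}.
\]
Multiply by $f_nv_n$, and use $2f_n/\delta_n=r_n+1$ and $2f_n/\delta_{n-1}=r_{n-1}-1$:
\begin{align*}
f_n^2v_nm_n(Lv)_n&=m_n(1-v_n^2)-\mu_n(r_n+1)+\mu_{n-1}(r_{n-1}-1)\\
&=\mu_{n-1}(r_{n-1}-v_n^2)-\mu_n(r_n+v_n^2).
\end{align*}
This vanishes for $n\geq1$ and is negative for $n=0$.
\end{demo}

\subsection{From the ray to the whole graph}

\begin{theo}\label{counter}
Let $G$, $p$ and $q\geq0$ be given.
\begin{description}
\item (i) If $S(\gamma)<\infty$ for some ray $\gamma$, there are weights adapted to $p$
for which $\Delta_{\omega,c}+q$ is not essentially self-adjoint.
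\item (ii) If some ray $\gamma$ is permeable, there are weights adapted to $p$ and a
potential $W$ such that $H\geq q-1$ and $H$ is not essentially self-adjoint.
\end{description}
\end{theo}
\begin{demo}
Take $c_n$, $m_n$, $U$ and $v$ from Lemma \ref{ray1} (with $U=q$) or from Lemma
\ref{ray2}. At the vertex $x=x_n$ of $\gamma$ put
\[
\eta_x=\frac{m_n}{1+q_n},\qquad \omega_x^2=m_n+\eta_x,\qquad
W(x)=\frac{m_nU_n}{\omega_x^2}.
\]
At the other vertices put $\eta_x=\omega_x=1$, $W(x)=q(x)$ and $v(x)=0$. The edges of
$\gamma$ keep their conductances. Number the other edges by $j\geq1$, and give the $j$-th
one, $\{x,y\}$, the conductance
\[
c_{x,y}=2^{-j}\min\{\eta_x,\eta_y\}/(1+p_{x,y}^2).
\]
These weights satisfy (\ref{standing}) and are adapted to $p$.

Write $H=H_1+B$, where $B$ is the Laplacian of the edges not in $\gamma$. The
conductances of these edges at $x$ sum to at most $\omega_x^2$, so $0\leq B\leq2$. From
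$L\geq q$ we get
\[
\langle u,H_1u\rangle\geq\sum_nq_nm_nu(x_n)^2+\sum_{x\notin\gamma}q(x)u(x)^2 .
\]
Thus $H_1\geq0$, and $H\geq H_1\geq q-1$ because $q_nm_n\geq(q_n-1)\omega_{x_n}^2$.

As $\omega_{x_n}^2\leq2m_n$, property (P) shows that $v$ is in the domain of $H_1^*$ and
that $\langle v,H_1^*v\rangle<0$. If $H_1$ were essentially self-adjoint, $H_1^*$ would be
its closure, which is non-negative. So neither $H_1$ nor its bounded perturbation $H$ is
essentially self-adjoint. In case (i) we have $q-1\leq W\leq q$, and the same conclusion
holds for $\Delta_{\omega,c}+q$.
\end{demo}

\section{Essential self-adjointness}\label{esa}

\subsection{An Agmon-type estimate}

The next statement covers bounds on the potential ($\sigma=1$) and bounds on the form
($\sigma=0$).

\begin{theo}\label{agmon}
Let the weights be adapted to $p$, let $q\geq0$ and $\sigma\in\{0,1\}$. Assume that:
\begin{description}
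\item (i) for some $\lambda\in\R$ and all $u\in C_0(V)$,
\[
\langle u,(H+\lambda)u\rangle\geq
\sigma\sum_{\{x,y\}\in E}c_{x,y}\bigl(|u(x)|-|u(y)|\bigr)^2+\langle u,(q+1)u\rangle ;
\]
\item (ii) there is a complete rule $T$ such that, for $x\sim y$,
$0\leq t\leq s\leq T_{x,y}(t)$ and $X,Y\geq0$,
\begin{equation}\label{edge}
(s-t)^2XY-\sigma(sX-tY)^2\leq
p_{x,y}^2\bigl[(1+q(x)s^2)X^2+(1+q(y)t^2)Y^2\bigr].
\end{equation}
\end{description}
Then $H$ is essentially self-adjoint.
\end{theo}
\begin{demo}
Since $H+\lambda\geq1$, it suffices to show that any $v\in l^2_\omega$ with
$(H+\lambda)v=0$ vanishes (\cite{RS}, Theorem X.26). The coefficients are real, so we may
take $v$ real. Fix $o\in V$ and $R>0$.

Number the vertices by $j\geq1$. At the $j$-th vertex $x$, the series
$\sum_{y\sim x}c_{x,y}|v(x)v(y)|$ converges. So we can mark all but finitely many of the
edges at $x$ in such a way that the marked terms sum to at most $2^{-j}R^{-2}$. Let $E'$
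be the set of edges which are never marked. Then $(V,E')$ is locally finite and
\begin{equation}\label{marked}
\sum_{\{x,y\}\in E\setminus E'}c_{x,y}|v(x)v(y)|\leq R^{-2}.
\end{equation}

Let $f$ be given by Lemma \ref{cut}. Lemma \ref{gs} for $H+\lambda$, together with (i)
for $u=fv$, gives
\[
\langle fv,(q+1)fv\rangle\leq\sum_{\{x,y\}\in E}c_{x,y}\,e_{x,y},
\]
where
\[
e_{x,y}=\bigl(f(x)-f(y)\bigr)^2|v(x)v(y)|-\sigma\bigl(f(x)|v(x)|-f(y)|v(y)|\bigr)^2 .
\]
By (\ref{marked}), the edges outside $E'$ contribute at most $1$. Orient each edge of
$E'$ so that $f(y)\leq f(x)$, and apply (\ref{edge}) with $s=f(x)$, $t=f(y)$, $X=|v(x)|$,
$Y=|v(y)|$. As the weights are adapted, $E'$ contributes at most
\[
\sum_x\omega_x^2\bigl(1+q(x)f(x)^2\bigr)v(x)^2=\|v\|^2+\langle fv,qfv\rangle .
\]
The terms containing $q$ are finite and cancel. We are left with
\[
R^2\omega_o^2v(o)^2\leq\|fv\|^2\leq\|v\|^2+1 .
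\]
Letting $R\to\infty$ gives $v(o)=0$.
\end{demo}

\subsection{Lower bounds on the potential}

\begin{theo}\label{main}
Let $G$ be a countable graph with edge lengths $p$, and let $q:V\to[0,\infty[$. The
following are equivalent:
\begin{description}
\item (i) $S(\gamma)=\infty$ for every ray $\gamma$;
\item (ii) $\Delta_{\omega,c}+W$ is essentially self-adjoint for all weights adapted to
$p$ and all $W$ such that the function $W-q$ is bounded from below;
\item (iii) $\Delta_{\omega,c}+q$ is essentially self-adjoint for all weights adapted
to $p$.
\end{description}
\end{theo}
\begin{demo}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{counter}. Assume (i),
and let $W-q$ be bounded from below. The first assumption of Theorem \ref{agmon} holds
with $\sigma=1$, so we only have to find the rule.

For an oriented edge $(x,y)$ of length $p$, put $\alpha=1+p^2q(x)$, $\beta=1+p^2q(y)$, and
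define $a\geq0$ by $\cosh^2a=\alpha\beta$. We take
\[
T_{x,y}(t)=t\cosh a+\sqrt{t^2\sinh^2a+\alpha p^2}.
\]
For $\sigma=1$, inequality (\ref{edge}) is the same as
\[
(s^2+t^2)XY\leq(\alpha s^2+p^2)X^2+(\beta t^2+p^2)Y^2 .
\]
The right hand side is at least $2s\sqrt Q\,XY$, where $Q=t^2\cosh^2a+\alpha p^2$. So it
is enough that $s^2-2s\sqrt Q+t^2\leq0$, that is, that $s$ lie between the two roots
$\sqrt Q\pm\sqrt{Q-t^2}$. Their product is $t^2$, so the smaller one is at most $t$. The
larger one is at least $T_{x,y}(t)$. This proves (\ref{edge}).

To prove completeness, fix a ray and an integer $n$. For $0\leq j\leq n$ put
$g_j=e^{A_j}T(x_j,\dots,x_n)$. Then $g_n=0$ and, for $j<n$,
\[
g_j-g_{j+1}=\sqrt{b_j^2+\ell_j^2}-b_j\geq\frac{\ell_j^2}{\ell_j+2b_j},
\qquad b_j=g_{j+1}e^{-a_j}\sinh a_j .
\]
In particular $g_j$ decreases, so $b_j\leq g_0\tanh a_j$. Summing over $j$, we get
\[
g_0(1+2g_0)\geq\sum_{j<n}\frac{\ell_j^2}{\ell_j+\tanh a_j}.
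\]
By (i), $g_0=T(x_0,\dots,x_n)$ tends to infinity with $n$.
\end{demo}

\subsection{Lower bounds on the quadratic form}

\begin{theo}\label{form}
For $G$, $p$, $q$ as in Theorem \ref{main}, the following are equivalent:
\begin{description}
\item (i) no ray is permeable;
\item (ii) $H=\Delta_{\omega,c}+W$ is essentially self-adjoint for all weights adapted to
$p$ and all $W$ such that the operator $H-q$ is bounded from below.
\end{description}
\end{theo}
\begin{demo}
Theorem \ref{counter} shows that (ii) implies (i). For the converse we apply Theorem
\ref{agmon} with $\sigma=0$. On $\{s\geq t\geq0\}$ consider the continuous function
\[
\Phi(s,t)=\frac{(s-t)^2}{\sqrt{(1+q(x)s^2)(1+q(y)t^2)}}\ .
\]
It decreases in $t$. In $s$ it increases strictly from $0$ to $\infty$, since
$\partial_s\log\Phi\geq1/s$. Let $T_{x,y}(t)$ be the unique $s>t$ with
$\Phi(s,t)=2p_{x,y}^2$. This is a growth rule. For $t\leq s\leq T_{x,y}(t)$ we have
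$\Phi(s,t)\leq2p_{x,y}^2$, and (\ref{edge}) follows from the inequality of arithmetic and
geometric means.

Suppose that the rule is not complete. Then the non decreasing sequence
$T(x_0,\dots,x_n)$ is bounded along some ray. The limits $f_j=\lim_nT(x_j,\dots,x_n)$ are
finite and satisfy $f_j=T_{x_j,x_{j+1}}(f_{j+1})>f_{j+1}\geq0$. This is (\ref{rec}), so
the ray is permeable, contrary to (i).
\end{demo}

For $q=0$, equation (\ref{rec}) reads $f_n-f_{n+1}=\sqrt2\,p_n$, and we obtain:

\begin{coro}
If the weights are adapted to $p$ and every ray has infinite length, then every
Schr\"odinger operator which is bounded from below is essentially self-adjoint.
\end{coro}
For locally finite graphs this is known (\cite{To}, \cite{HKMW}, \cite{GKS}). Here
nothing is assumed about the balls or the degree. Infinite paths and intrinsic metrics
are also related in \cite{LPS}, in the study of recurrence.

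\begin{rem}
The sufficient conditions remain valid with a magnetic field, that is, when $u(y)$ is
replaced by $e^{i\vartheta_{x,y}}u(y)$ in the Laplacian, with $\vartheta$ real and
antisymmetric. In Lemma \ref{gs}, $v(x)v(y)$ becomes
${\rm Re}\bigl(e^{i\vartheta_{x,y}}\overline{v(x)}v(y)\bigr)\leq|v(x)v(y)|$. Moreover
$|u(x)-e^{i\vartheta_{x,y}}u(y)|\geq\bigl||u(x)|-|u(y)|\bigr|$, and the rest of the proofs
uses only $|v|$.
\end{rem}

\begin{ques}
What replaces Theorem \ref{main} when $q$ is not bounded from below? We do not treat this
case; sufficient conditions can be found in \cite{MT} and \cite{Mil}.
\end{ques}

\section{Bounds given by the distance to the boundary}\label{radial}

\subsection{Main result}

\begin{defi}
We denote by $D(x)\in[0,\infty]$ the infimum of the lengths of the rays starting at $x$.
\end{defi}
In a locally finite graph, a ray of finite length converges to a point of the metric
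boundary. So $D$ is positive and at least equal to the distance to the boundary used in
\cite{CTT}. Our bounds are non increasing functions of $D$, hence the sufficient
conditions below also hold with that distance in place of $D$.

Theorem \ref{main} reduces the question for any such bound to one about sequences.

\begin{coro}\label{profile}
Let $w:]0,\infty]\to[0,\infty[$ be non increasing. The bound $W\geq w(D)-M$ implies
essential self-adjointness on all graphs with adapted weights and $D>0$ if and only if,
for every sequence $t_n$ strictly decreasing to $0$, the series (\ref{series}) formed with
$p_n=t_n-t_{n+1}$ and $q_n=w(t_n)$ diverges.
\end{coro}
\begin{demo}
Necessity is Theorem \ref{main} for the graph $\N$. The same case of the theorem shows
that the series remains divergent when the $q_n$ are increased. Now take $q=w(D)$ on any
graph. Rays of infinite length have $S(\gamma)=\infty$, by comparison with $q=0$. On a ray
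of finite length, $D(x_n)\leq t_n:=\sum_{j\geq n}p_j$, so $q_n\geq w(t_n)$ and again
$S(\gamma)=\infty$.
\end{demo}

Near the critical growth the condition becomes explicit. Let $k:]0,1]\to]0,1]$ be non
increasing, and extend it by $k(t)=k(1)$ for $t\geq1$. We put $\rho(t)=k(t)/t$ and
$\rho(\infty)=0$.

\begin{theo}\label{integral}
Let $I(k)$ be the integral in (\ref{test}).
\begin{description}
\item (i) Assume $I(k)=\infty$. Let the weights be adapted to $p/\sqrt N$ for some $N>0$,
and let $D$, computed with the lengths $p$, be positive. If the operator
$H-\frac N2\rho(D)^2$ is bounded from below, then $H$ is essentially self-adjoint. This
holds in particular if
\begin{equation}\label{bound}
W\geq\frac{N\,k(D)^2}{2D^2}-M .
\end{equation}
\item (ii) Assume $I(k)<\infty$, and let $N\geq2$ be an integer. There is a connected
weighted graph of maximal degree $N$, regular and non complete for the lengths
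(\ref{ctt-p}), on which $\Delta_{\omega,c}+\frac N2\rho(D)^2$ is not essentially
self-adjoint.
\end{description}
\end{theo}
The case $k\equiv1$ of (i) contains Theorem 4.2 of \cite{CTT}, without the regularity
assumption.

\subsection{The divergent case}

\begin{demo}
We apply Theorem \ref{form} with the lengths $p/\sqrt N$ and $q=\frac N2\rho(D)^2$. We
suppose that a ray is permeable and show that $I(k)<\infty$.

With $F_n=\sqrt{N/2}\,f_n$, equation (\ref{rec}) gives $F_n-F_{n+1}\geq p_n$. Hence
$t_n:=\sum_{j\geq n}p_j\leq F_n$. After deleting some first vertices we may assume
$t_0\leq1$. Put
\[
k_n=k(t_n),\quad h_n=\log\frac{t_n}{t_{n+1}},\quad z_n=\frac{F_n^2}{t_n^2}\geq1,\quad
\delta_n=\frac12\log\frac{z_n}{z_{n+1}},\quad y_n=\frac1{\max\{z_n,z_{n+1}\}} .
\]
Since $D(x_n)\leq t_n$ and $k_{n+1}\geq k_n$, equation (\ref{rec}) yields
\[
(F_n-F_{n+1})^2\geq p_n^2\sqrt{(1+k_n^2z_n)(1+k_n^2z_{n+1})}
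\geq p_n^2\,\frac{F_nF_{n+1}}{t_nt_{n+1}}\,(k_n^2+y_n).
\]
Divide by $4F_nF_{n+1}$, take square roots and use $\sqrt{k_n^2+y_n}\geq k_n+y_n/3$:
\[
\sinh\frac{h_n+\delta_n}2\geq\Bigl(k_n+\frac{y_n}3\Bigr)\sinh\frac{h_n}2 .
\]
In other words $\delta_n\geq\psi(k_n+y_n/3)$, where, for $P\geq0$,
\[
\psi(P)=2\,{\rm arsinh}\Bigl(P\sinh\frac{h_n}2\Bigr)-h_n,\qquad
\psi'(P)=\frac{2}{\sqrt{P^2+1/\sinh^2(h_n/2)}} .
\]

Let $K=2/k(1)$ and $\eta_n=\min\{h_n,K\}$. The function $\psi$ is concave, with
$\psi(0)=-h_n$ and $\psi(1)=0$, and $\psi'\leq K$ on $[k_n,1]$. Therefore
$\psi(k_n)\geq-(1-k_n)\eta_n$. On $[0,2]$ we have
$\psi'\geq h_n/(1+h_n)\geq\eta_n/(1+K)$. Hence
\[
z_{n+1}\,e^{-2(1-k_n)\eta_n}\leq z_n\,e^{-\xi_n},\qquad
\xi_n=\frac{2\eta_ny_n}{3(1+K)}\in[0,1].
\]
In particular $z_{n+1}\leq e^{2K}z_n$, so that $y_nz_n\geq e^{-2K}$. As
$e^{-\xi_n}\leq1-\xi_n/2$, we obtain
\[
z_n\geq e^{-2(1-k_n)\eta_n}z_{n+1}+b\,\eta_n,\qquad b=\frac{e^{-2K}}{3(1+K)},
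\]
and, by iteration,
\begin{equation}\label{iter}
z_0\geq b\sum_{n\geq0}\eta_n\exp\Bigl(-2\sum_{j<n}(1-k_j)\eta_j\Bigr).
\end{equation}

The function $\varepsilon(u)=1-k(e^{-u})$ is non increasing, with values in $[0,1]$. Put
$u_n=\sum_{j<n}\eta_j$. Then $u_n\leq\log(1/t_n)$, and $u_n\to\infty$ because
$\sum h_n=\infty$. Since the steps $\eta_j$ are at most $K$,
\[
\sum_{j<n}(1-k_j)\eta_j\leq\sum_{j<n}\varepsilon(u_j)\eta_j
\leq K+\int_0^{u_n}\varepsilon .
\]
So (\ref{iter}) and the substitution $t=e^{-u}$ give
\[
z_0\geq b\,e^{-2K}\int_0^\infty\exp\Bigl(-2\int_0^u\varepsilon\Bigr)du=b\,e^{-2K}I(k).
\]
This proves Theorem \ref{integral} (i).
\end{demo}

\subsection{The convergent case}

\begin{demo}
\emph{The graph.} Let $V=\N\times\{1,\dots,N-1\}$, and join $(n,i)$ to $(n+1,j)$ if $n$ is
odd or if $i=j$. Put $\nu_n=1$ for even $n$ and $\nu_n=N-1$ for odd $n$. A vertex of level
$n\geq1$ has $\nu_{n-1}$ neighbors in level $n-1$ and $\nu_n$ in level $n+1$, so its degree
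is $N$. The graph is connected. Define
\[
t_0=1,\qquad h_n=\frac{t_n^N}{2N},\qquad p_n=\nu_nh_n,\qquad t_{n+1}=t_n-p_n,\qquad
s_n=h_n\rho(t_{n+1}).
\]
Then $t_n$ decreases to $0$, and
\begin{equation}\label{small}
t_{n+1}>\frac{t_n}2,\qquad \nu_ns_n\leq\frac{p_n}{t_{n+1}}\leq\frac{N-1}{N+1},\qquad
\sum\Bigl(\frac{p_n}{t_n}\Bigr)^2\leq\sum p_n=1 .
\end{equation}

\emph{The weights.} Starting from $v_0=J_0=1$, put
\[
v_{n+1}=\frac{v_n}{1-\nu_ns_n},\qquad J_{n+1}=\Bigl(1+\frac N2s_n\Bigr)J_n,\qquad
m_{n+1}=\frac{J_nh_n}{v_{n+1}\,\rho(t_{n+1})},
\]
and $m_0=m_1$. We take $\omega^2=m_n$ on level $n$, and the conductance
$c_n=m_{n+1}/p_n^2$ between levels $n$ and $n+1$. Since $v_n$ and $\rho(t_n)$ increase,
\[
\frac{m_{n+2}}{m_{n+1}}\leq\Bigl(1+\frac N2s_n\Bigr)\Bigl(\frac{t_{n+1}}{t_n}\Bigr)^N
\leq\Bigl(1+\frac{Nh_n}{t_n}\Bigr)\Bigl(1-\frac{h_n}{t_n}\Bigr)^N\leq1 .
\]
So the lengths (\ref{ctt-p}) are exactly the $p_n$. On level $n$, both $D$ and the
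distance to the metric boundary equal $t_n$. The sets $\{D\geq\varepsilon\}$ are finite,
so the graph is regular.

\emph{The equation.} Let $v=v_n$ on level $n$, and $H=\Delta_{\omega,c}+\frac N2\rho(D)^2$.
The definitions give
\[
\nu_nc_n(v_{n+1}-v_n)=J_n,\qquad J_{n+1}-J_n=\frac N2\rho(t_{n+1})^2m_{n+1}v_{n+1}.
\]
Hence $Hv=0$ on the levels $n\geq1$. On level $0$ we have
$m_0Hv=-1+\frac N2k(1)^2m_0<0$, because $m_0\leq1/(2Nk(1))$. If $v\in l^2_\omega$, then
$\langle v,H^*v\rangle<0$ while $H\geq0$, and $H$ is not essentially self-adjoint.

\emph{Summability.} Put $B_n=\sum_{j<n}\nu_js_j$. By (\ref{small}),
$\log v_{n+1}\leq B_n+O(1)$. Next,
\[
s_j=\frac{t_j^{N-1}k(t_{j+1})}{2N}+s_j\frac{p_j}{t_j}.
\]
The first term is a product of bounded monotone sequences, so it has bounded variation.
The second is summable by (\ref{small}). Thus the partial sums of $\sum(-1)^js_j$ are
bounded. Since $\frac N2-\nu_j=(-1)^j(\frac N2-1)$, we get
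\[
\log J_n\leq\frac N2\sum_{j<n}s_j=B_n+O(1).
\]
Finally,
\[
\nu_js_j-\int_{t_{j+1}}^{t_j}\rho\ \leq\ p_j\bigl(\rho(t_{j+1})-\rho(t_j)\bigr)
\ \leq\ k(t_{j+1})-k(t_j)+2\Bigl(\frac{p_j}{t_j}\Bigr)^2,
\]
so that $B_n\leq\Lambda(t_n)+O(1)$. Therefore, with $C$ independent of $n$,
\[
m_{n+1}v_{n+1}^2=\frac{J_nv_{n+1}h_nt_{n+1}}{k(t_{n+1})}
\leq C\,p_nt_{n+1}e^{2\Lambda(t_n)}\leq C\int_{t_{n+1}}^{t_n}t\,e^{2\Lambda(t)}\,dt .
\]
The sum over $n$ is at most $C\,I(k)<\infty$. This proves Theorem \ref{integral} (ii).
\end{demo}

\subsection{Examples}

\subsubsection{Example 1: the constant and its corrections}

For a constant $k<1$ we have $I(k)=\int_0^1t^{1-2k}dt<\infty$. So, for every $N\geq2$, the
constant $N/2$ cannot be lowered. Example 5.3.2 of \cite{CTT} has $N=2$ and excludes the
constants below $\frac{5\sqrt2}2-3\approx0.54$.

Let $L_1(t)=\log(1/t)$ and $L_{j+1}=\log L_j$. Fix an integer $r\geq1$ and $b>0$. Define
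$k$ for small $t$ by
\[
k^2=1-\frac1{L_1}-\cdots-\frac1{L_1\cdots L_{r-1}}-\frac b{L_1\cdots L_r},
\]
and keep it constant for larger $t$. Since $2k=1+k^2+O(L_1^{-2})$, the function
$te^{2\Lambda(t)}$ is comparable to $1/(tL_1\cdots L_{r-1}L_r^b)$ near $0$. So
(\ref{bound}) forces essential self-adjointness if and only if $b\leq1$.

\subsubsection{Example 2: the two criteria differ}

On $\N$ take $p_n=(1-r)r^n$ with $0<r<1$, so that $D(n)=r^n$. Let $q=\kappa/(2D^2)$ with
$\kappa>0$. Then $a_n$ is a constant $a>0$, and $\ell_n$ is proportional to $(re^a)^n$. By
Theorem \ref{main}, the bound $W\geq q$ forces essential self-adjointness for all adapted
weights if and only if $re^a\geq1$, that is,
\[
(1-r)^2\kappa^2+2(1+r^2)\kappa\geq(1+r)^2 .
\]
The critical value of $\kappa$ is less than $1$. It tends to $1$ as $r\to1$ and to
$\sqrt2-1$ as $r\to0$.

For the bound $H\geq q$, the critical value is $1$ for every $r$. Indeed Theorem
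\ref{integral} applies if $\kappa\geq1$, while for $\kappa<1$ the sequence
$f_n=\sqrt{2/(1-\kappa)}\,r^n$ solves (\ref{rec}).

The value $\kappa=1/4$ is always below the first threshold. A continuous $k\leq1$ with
$k(r^n)=1/2$, equal to $1$ outside small enough intervals around these points, has
$I(k)=\infty$. So the monotonicity of $k$, which is not needed in \cite{NN}, cannot simply
be dropped from Theorem \ref{integral}.

\subsubsection{Example 3: sparse barriers}

We have $\ell_n^2\geq p_n^4q_n$ and $\tanh a_n\leq1$. So Theorem \ref{main} applies as soon
as $\sum p_n^4q_n=\infty$ on every ray of finite length. The function $q$ may then vanish
on arbitrarily long stretches of each ray, in which case it admits no lower bound
$w(D)-M$ with $w(t)\to\infty$ as $t\to0$.

\end{document}
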